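\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\OO}{{\mathcal{O}}}
\renewcommand{\d}{{\mathrm{d}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\OS}{{\mathrm{OS}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Fib}{{\mathrm{Fib}}}
\newcommand{\AutH}{{\mathrm{Aut}_{\mathrm{hol}}}}
\newcommand{\AutA}{{\mathrm{Aut}_{\mathrm{alg}}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Holomorphic automorphisms of affine surfaces]{Holomorphic automorphisms of affine surfaces -- fibrations and the structure of the overshear group}
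\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that on every normal affine surface the algebraic automorphisms and the holomorphic automorphisms preserving an algebraic fibration generate an amalgamated product. As an application, the overshear group of the Danielewski surface $xy=p(z)$ is a free product in the open case $\deg p=3$, and for $\deg p\geq3$ the twists along the fibres of $z$ form a third free factor. We also determine the overshear group for quadratic and for transcendental $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines the relations among the overshears of a Danielewski surface and, more generally, among those holomorphic automorphisms of an affine surface which preserve an algebraic fibration.

\begin{definition}
The \emph{Danielewski surface} of a non-constant entire function $p$ is
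\[
D_p:=\{(x,y,z)\in\CC^3 : xy=p(z)\}.
\]
\end{definition}

Usually $p$ is taken to be a polynomial with simple zeros. We allow multiple zeros and transcendental $p$ as well. Let $I(x,y,z)=(y,x,z)$.

\begin{definition}
Let $O_1$ be the group of automorphisms
\[
O_{a,b}(x,y,z)=\Big(x,\ y+\frac{p(a(x)z+b(x))-p(z)}{x},\ a(x)z+b(x)\Big)
\]
of $D_p$, where $a,b$ are entire, $a$ has no zeros, $a(0)=1$ and $b(0)=0$. Put $O_2=IO_1I$. The elements of $O_1$ and $O_2$ are the \emph{overshears}, and they generate the \emph{overshear group} $\OS(D_p)$. Let $T$ be the group of \emph{twists}
\[
(x,y,z)\mapsto\big(xe^{h(z)},\,ye^{-h(z)},\,z\big),\qquad h \text{ entire},\ h(0)=0 .
\]
\end{definition}

For polynomials with simple zeros, Kutzschebauch and Lind \cite{KL1} showed that $\OS(D_p)$ is dense in the path component of the identity of the holomorphic automorphism group. Andrist, Kutzschebauch and Lind \cite{AKL} proved that $\OS(D_p)=O_1*O_2$ if $\deg p\geq4$. They gave counterexamples in degrees $1$ and $2$ and left degree $3$ open. The later classification of Lie group actions by overshears \cite{KL2} also assumes $\deg p\geq4$. We settle the remaining cases and enlarge the group.

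\begin{theorem*}[\ref{OvershearTheorem}]
Let $p$ be a non-constant entire function.
\begin{enumerate}
\item If $p$ is a polynomial of degree at least $3$, then $O_1$, $O_2$ and $T$ generate their free product $O_1*O_2*T$.
\item If $p$ is transcendental, then $\OS(D_p)=O_1*O_2$.
\item If $p$ is a polynomial of degree $2$, then $\OS(D_p)=\SO_3(\CC)*_B(O_1\rtimes\CC^*)$, where $B$ is a Borel subgroup of $\SO_3(\CC)$.
\end{enumerate}
In particular, $\OS(D_p)$ is the free product of $O_1$ and $O_2$ if and only if $p$ is not a polynomial of degree $1$ or $2$.
\end{theorem*}

For polynomial $p$ this follows from a theorem about all normal affine surfaces, which is our main result. Affine surfaces are always irreducible. For non-constant holomorphic functions $f,g$ we write $f\sim g$ if they are algebraically dependent over $\CC$. This is an equivalence relation.

\begin{definition}\label{def:fibration}
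Let $X$ be a normal affine surface and $A=\AutA(X)$ its group of algebraic automorphisms. A \emph{fibration} of $X$ is an equivalence class $\pi$ of non-constant regular functions. For $t\in\pi$ put
\[
G_\pi:=\{\varphi\in\AutH(X): t\circ\varphi\sim t\},\qquad A_\pi:=A\cap G_\pi .
\]
These groups do not depend on the choice of $t$. The group generated by $A$ and all the $G_\pi$ is denoted by $\Fib(X)$.
\end{definition}

For example, $\varphi\in G_\pi$ whenever $t\circ\varphi$ is an affine function of $t$. Thus $O_1$, $O_2$ and $T$ lie in the groups of the fibrations given by $x$, $y$ and $z$. The group $A$ permutes the fibrations: $\alpha^*\pi$ is the class of $t\circ\alpha$.

\begin{theorem*}[\ref{StructureTheorem}]
Let $X$ be a normal affine surface and $\mathcal R$ a set of representatives for the $A$-orbits of fibrations. Then $\Fib(X)$ is the free product of $A$ and the groups $G_\pi$, $\pi\in\mathcal R$, amalgamated along the subgroups $A_\pi$.
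\end{theorem*}

The closest earlier results, besides \cite{AKL}, are the structure theorems of Ahern and Rudin \cite{AhernRudin} for the overshear group of $\CC^2$ and of de Fabritiis \cite{deFabritiis} for the shear group. They extend the algebraic theorem of Jung \cite{Jung} and van der Kulk \cite{VanDerKulk}, as \cite{AKL} extends that of Makar-Limanov \cite{MakarLimanov}. Each of them concerns a single $A$-orbit of fibrations with general fibre $\CC$. Theorem \ref{StructureTheorem} covers all fibrations at once, including those with general fibre $\CC^*$, and it requires no knowledge of $A$. On $\CC^2$, for instance, Anders\'en \cite{Andersen} showed that $(xe^{xy},ye^{-xy})$ is not a composition of shears, and the theorem gives all relations between such maps and the overshears. Together with a theorem of Kaliman, Kutzschebauch and Leuenberger \cite{KKL}, it also applies to flows of complete algebraic vector fields, see Corollary \ref{cor:flows}.

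The idea of following Nevanlinna characteristic functions through a composition is due to Ahern and Rudin, and it was carried over to $D_p$ in \cite{AKL}. There the transcendental multiplier of an overshear is detected by the Jacobian determinant. This cannot work for twists, which preserve the volume form. We use instead the following estimate for the characteristic function $m$, which involves no derivatives and no exceptional radii.

\begin{theorem*}[\ref{MainEstimate}]
Let $t,g,e_1,\dots,e_l$ be holomorphic functions on $X$ with $t$ non-constant. Suppose that $g=\sum a_i(t)e_i$ on $t^{-1}(\Delta)$, where the $a_i$ are holomorphic on a disc $\Delta$, and that $g$ is not a linear combination of the $e_i$ over $\CC(t)$. Then
\[
m(t,r)=o\Big(m(g,r)+\sum_{i=1}^l m(e_i,r)\Big),\qquad r\to\infty .
\]
\end{theorem*}

This is a variant of a theorem of Steinmetz \cite{Steinmetz} on functional equations in one variable, and the method of auxiliary functions used to prove it comes from that subject, see also Gross and Osgood \cite{GrossOsgood}. What matters here is that the $a_i$ need only be defined on a disc, so that no classification of fibrations is required.

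Section \ref{sec:nevanlinna} collects the facts from Nevanlinna theory which we use, and Section \ref{sec:estimate} contains the estimate. The main theorem is proved in Section \ref{sec:structure} and applied to Danielewski surfaces in Section \ref{sec:overshear}. As a by-product we find limits of compositions of overshears which lie outside even the larger group $\Fib(D_p)$, see Corollary \ref{cor:proper}. The same argument disproves a conjecture on generators of $\AutH((\CC^*)^2)$ recorded in \cite{AndersenTorus}, see Example \ref{ex:torus}.

\section{Nevanlinna Theory for Branched Coverings}\label{sec:nevanlinna}

We need only an elementary part of the theory of Griffiths and King \cite{GriffithsKing}, and we include the proofs.

Let $X$ be a connected normal complex surface with a finite surjective holomorphic map $\rho:X\to\CC^2$. Then $\OO(X)$ is an integral domain and $\rho$ is open. Outside a nowhere dense analytic subset of $\CC^2$, which meets each sphere in a null set, $\rho$ is an unbranched covering. Let $\nu$ be its number of sheets.

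\begin{example}\label{ex:rho}
On a normal affine surface we take for $\rho$ a Noether normalization.

For any non-constant entire $p$, the hypersurface $D_p$ has isolated singularities and is therefore normal. It is connected, since $\{x\neq0\}\cong\CC^*\times\CC$ is dense in it. As in \cite{AKL} we take $\rho(x,y,z)=(x+y,z)$. This map is finite and surjective because $x$ and $y$ are the roots of $Y^2-(x+y)Y+p(z)$.
\end{example}

\begin{definition}
Let $\sigma$ be the rotation invariant probability measure on the unit sphere $S^3\subset\CC^2$. For $r\geq1$ define a compactly supported probability measure $\mu_r$ on $X$ by
\[
\int\psi\,\d\mu_r=\frac1\nu\int_{S^3}\sum_{\xi\in\rho^{-1}(r\zeta)}\psi(\xi)\,\d\sigma(\zeta).
\]
The \emph{Nevanlinna characteristic function} of $f\in\OO(X)$ is
\[
m(f)=m(f,r):=\int\log^+|f|\,\d\mu_r,\qquad\text{where }\log^+=\max\{\log,0\}.
\]
\end{definition}

The symbols $O$ and $o$ refer to $r\to\infty$.

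\begin{lemma}[Jensen's inequality]\label{lem:Jensen}
Let $Q\in\OO(X)$, $Q\not\equiv0$. Then $\log|Q|$ is $\mu_r$-integrable and $\int\log|Q|\,\d\mu_r$ is bounded below for $r\geq1$. If $Q$ vanishes at a point of $\rho^{-1}(0)$, then $\int\log|Q|\,\d\mu_r-\nu^{-1}\log r$ is bounded below.
\end{lemma}

\begin{proof}
The product of the values of $Q$ on the unbranched fibres of $\rho$ extends to an entire function $N\not\equiv0$ on $\CC^2$, and
\[
\nu\int\log|Q|\,\d\mu_r=\int_{S^3}\log|N(r\zeta)|\,\d\sigma(\zeta).
\]
As $\log|N|$ is subharmonic, the right hand side is finite and non-decreasing in $r$.

If $Q$ vanishes at a point over $0$, then $N(0)=0$. So $\lambda\mapsto N(\lambda\zeta)/\lambda$ is entire for each $\zeta$, and the mean of $\log|N(\lambda\zeta)/\lambda|$ over $|\lambda|=r$ is non-decreasing in $r$. Integration over $\zeta$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:properties}
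Let $f,g,f_1,\dots,f_k\in\OO(X)$.
\begin{enumerate}
\item\label{P1} $m(f+g)\leq m(f)+m(g)+\log2$ and $m(fg)\leq m(f)+m(g)$.
\item\label{P2} If $f$ is non-constant, then $m(f)\geq\nu^{-1}\log r-O(1)$.
\item\label{P3} If $g$ is algebraic over $\CC(f_1,\dots,f_k)$ and some $f_i$ is non-constant, then $m(g)=O(m(f_1)+\dots+m(f_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (\ref{P1}) hold pointwise for $\log^+$. For (\ref{P2}), apply Lemma \ref{lem:Jensen} to $f-f(\xi_0)$ with $\xi_0\in\rho^{-1}(0)$.

For (\ref{P3}), write $c_0g^d+c_1g^{d-1}+\dots+c_d=0$ with $c_j\in\CC[f_1,\dots,f_k]$ and $c_0\not\equiv0$ on $X$. At points where $|g|\geq1$ this gives $|c_0g|\leq\sum_{j\geq1}|c_j|$. Hence $|c_0|\max\{1,|g|\}\leq\sum_{j\geq0}|c_j|$ everywhere, and for some constant $C$
\[
\log|c_0|+\log^+|g|\leq C\Big(1+\sum_i\log^+|f_i|\Big).
\]
Integrate and apply Lemma \ref{lem:Jensen} to $c_0$. By (\ref{P2}) the additive constants can be absorbed.
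\end{proof}

\section{Nevanlinna Characteristic Function along a Fibration}\label{sec:estimate}

We keep the assumptions of Section \ref{sec:nevanlinna}.

\begin{theorem}\label{MainEstimate}
Let $t,g,e_1,\dots,e_l\in\OO(X)$ with $t$ non-constant. Suppose that
\[
g=\sum_{i=1}^l a_i(t)\,e_i\quad\text{on }t^{-1}(\Delta)
\]
for a disc $\Delta\subset\CC$ and $a_1,\dots,a_l\in\OO(\Delta)$, and that $g$ is not a linear combination of $e_1,\dots,e_l$ over $\CC(t)$. Then
\[
m(t)=o\Big(m(g)+\sum_{i=1}^l m(e_i)\Big).
\]
\end{theorem}

\begin{proof}
An affine change of $t$ alters $m(t)$ by a bounded term, so we may assume that $\Delta$ contains the closed unit disc. Fix an integer $k\geq1$ and put $d=lk$.

Consider the polynomials $P_0$ of degree at most $d$ such that, for each $i$, the Taylor coefficients of $P_0a_i$ at $0$ of orders $d+1,\dots,d+k-1$ vanish. These are $l(k-1)$ homogeneous linear conditions on $d+1$ unknowns, so there is a solution $P_0\neq0$. Let $P_i$ be the Taylor polynomial of order $d$ of $P_0a_i$. Then
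\[
P_0(\tau)a_i(\tau)-P_i(\tau)=\tau^{d+k}b_i(\tau),\qquad b_i\in\OO(\Delta).
\]
The function
\[
Q:=t^{-d-k}\Big(P_0(t)\,g-\sum_{i=1}^lP_i(t)\,e_i\Big)
\]
equals $\sum b_i(t)e_i$ on $t^{-1}(\Delta)$ and is therefore holomorphic on $X$. By the last hypothesis of the theorem, $Q\not\equiv0$.

Put $h=\max\{1,|g|,|e_1|,\dots,|e_l|\}$. Where $|t|\leq1$, the expression $Q=\sum b_i(t)e_i$ gives $|Q|\leq Ch$ for a constant $C$. Where $|t|\geq1$, the definition of $Q$ gives $|Q|\leq C|t|^{-k}h$. So on all of $X$
\[
\log|Q|+k\log^+|t|\leq\log^+|g|+\sum_{i=1}^l\log^+|e_i|+\log C .
\]
We integrate and apply Lemma \ref{lem:Jensen} to $Q$. This yields
\[
k\,m(t,r)\leq m(g,r)+\sum_{i=1}^l m(e_i,r)+C_k\qquad\text{for all }r\geq1,
\]
with $C_k$ independent of $r$. Since $m(t,r)\to\infty$ and $k$ is arbitrary, the theorem follows.
\end{proof}

For $l=1$ and $e_1=1$ we recover a known fact, due to Clunie \cite{Clunie} in one variable, see also \cite{AhernRudin,AKL}.

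\begin{corollary}\label{cor:Clunie}
If $t\in\OO(X)$ is non-constant and $a$ is a transcendental entire function, then $m(t)=o(m(a\circ t))$.
\end{corollary}

On an affine surface, the next lemma provides the expansion needed in Theorem \ref{MainEstimate}.

\begin{lemma}\label{lem:expansion}
Let $X$ be a normal affine surface, $t\in\CC[X]$ non-constant and $g\in\OO(X)$. Suppose that on each irreducible component of each fibre of $t$, the function $g$ is constant or takes every value only finitely often. Then there are $\delta,e_1,\dots,e_l\in\CC[X]$ with $\delta\neq0$, a disc $\Delta$ and $a_1,\dots,a_l\in\OO(\Delta)$ such that
\[
\delta g=\sum_{i=1}^l a_i(t)\,e_i\quad\text{on }t^{-1}(\Delta).
\]
\end{lemma}

\begin{proof}
Apply Noether normalization to the one-dimensional $\CC(t)$-algebra $\CC(t)\otimes_{\CC[t]}\CC[X]$ and clear denominators. We obtain $s\in\CC[X]$, algebraically independent of $t$, and $0\neq q\in\CC[t]$ such that $\CC[X][1/q]$ is finite over $R:=\CC[t,s,1/q]$.

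Choose a primitive element $\theta\in\CC[X]$ of $\CC(X)$ over $\CC(t,s)$. Its minimal polynomial $M$, of degree $\kappa$ say, has coefficients in $R$. Choose a disc $\Delta$ containing no zero of $q$, such that the zero set $\Sigma$ of the discriminant of $M$ contains no line $\{\tau\}\times\CC$ with $\tau\in\Delta$. The map
\[
(t,s):t^{-1}(\Delta)\to\Delta\times\CC
\]
is finite. Outside $\Sigma$ it is an unbranched covering, and the values of $\theta$ on a fibre $\{\xi_1,\dots,\xi_\kappa\}$ are the roots of $M$.

Define holomorphic functions $c_0,\dots,c_{\kappa-1}$ on $(\Delta\times\CC)\setminus\Sigma$ by
\begin{equation}\label{eq:Lagrange}
\sum_{j=1}^\kappa g(\xi_j)\prod_{i\neq j}\big(Y-\theta(\xi_i)\big)=\sum_{i=0}^{\kappa-1}c_i\,Y^i .
\end{equation}
They are locally bounded along $\Sigma$ and so extend holomorphically to $\Delta\times\CC$. Substituting $Y=\theta(\xi_j)$ and using continuity, we get
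\begin{equation}\label{eq:denominator}
M'(\theta)\,g=\sum_{i=0}^{\kappa-1}c_i(t,s)\,\theta^i\quad\text{on }t^{-1}(\Delta).
\end{equation}

Fix $\tau\in\Delta$. The normalization of a component of the curve $t^{-1}(\tau)$ is a compact Riemann surface with finitely many punctures. The function $s$ is proper on it and so has a pole at every puncture. The function $\theta$ is meromorphic at the punctures. So is $g$, by the hypothesis and Picard's great theorem. Hence $|g|$ and $|\theta|$ are bounded on $t^{-1}(\tau)$ by a constant times a power of $1+|s|$. By \eqref{eq:Lagrange} and Liouville's theorem, each $c_i(\tau,\cdot)$ is a polynomial.

Expand $c_i(t,s)=\sum_{j\geq0}c_{ij}(t)s^j$ with $c_{ij}\in\OO(\Delta)$. There is a $j_0$ such that, for uncountably many $\tau\in\Delta$, all the $c_i(\tau,\cdot)$ have degree at most $j_0$. By the identity theorem $c_{ij}\equiv0$ for $j>j_0$. Finally, multiply \eqref{eq:denominator} by a power $q^N$ for which $\delta:=q^NM'(\theta)$ lies in $\CC[X]$. This gives the assertion, with the finitely many functions $s^j\theta^i$ as $e_1,\dots,e_l$.
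\end{proof}

\section{Automorphisms Preserving a Fibration}\label{sec:structure}

In this section $X$ is a normal affine surface, and we use the notation of Definition \ref{def:fibration}. Let $\mathcal R$ be a set of representatives for the $A$-orbits of fibrations. By the free product of $A$ and the $G_\pi$, $\pi\in\mathcal R$, \emph{amalgamated along the $A_\pi$} we mean the quotient of their free product in which, for each $\pi\in\mathcal R$, the copies of $A_\pi$ in $A$ and in $G_\pi$ are identified. Fibrations with $G_\pi=A_\pi$ contribute nothing to this group.

\begin{theorem}\label{StructureTheorem}
The group $\Fib(X)$ is the free product of $A$ and the groups $G_\pi$, $\pi\in\mathcal R$, amalgamated along the subgroups $A_\pi$. The same holds for the group generated by $A$ and any subgroups $G'_\pi$, $\pi\in\mathcal R$, with $A_\pi\subset G'_\pi\subset G_\pi$.
\end{theorem}

The proof measures the growth of an automorphism in the direction of each fibration. Fix generators $x_1,\dots,x_N$ of $\CC[X]$ and put
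\[
H(F)=H(F,r):=\sum_{j=1}^N m(x_j\circ F,r),\qquad F\in\AutH(X).
\]
By Lemma \ref{lem:properties}, $H(F)\to\infty$, and $m(f\circ F)=O(H(F))$ for all $f\in\CC[X]$.

\begin{definition}
Let $F\in\AutH(X)$, let $\pi$ be a fibration and $t\in\pi$. We call $\pi$ \emph{fast} for $F$ if $H(F)=O(m(t\circ F))$, and \emph{slow} for $F$ if $m(t\circ F)=o(H(F))$.
\end{definition}

By Lemma \ref{lem:properties}(\ref{P3}) neither property depends on the choice of $t$. They exclude each other.

\begin{lemma}\label{lem:fastslow}
Let $F\in\AutH(X)$ and $\alpha\in A$.
\begin{enumerate}
\item\label{F1} A fibration $\pi$ is fast (slow) for $\alpha\circ F$ if and only if $\alpha^*\pi$ is fast (slow) for $F$.
\item\label{F2} Every fibration is fast for $\alpha$.
\item\label{F3} If one fibration is slow for $F$, then all the others are fast for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha$ and $\alpha^{-1}$ are regular, $H(\alpha\circ F)=O(H(F))$ and $H(F)=O(H(\alpha\circ F))$. This gives (\ref{F1}).

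The $x_j$ are algebraic over the field generated by the two components of $\rho$, whose characteristic functions are at most $\log r$. So $H(\id)=O(\log r)$, and by Lemma \ref{lem:properties}(\ref{P2}) every fibration is fast for $\id$. Now (\ref{F2}) follows from (\ref{F1}).

Let $t$ and $t'$ belong to different fibrations. Since $\dim X=2$, each $x_j$ is algebraic over $\CC(t,t')$. Composing with $F$ and using Lemma \ref{lem:properties}(\ref{P3}), we obtain
\[
H(F)=O\big(m(t\circ F)+m(t'\circ F)\big).
\]
If $m(t\circ F)=o(H(F))$, it follows that $H(F)=O(m(t'\circ F))$. This is (\ref{F3}).
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:step}
If $\pi$ is fast for $F\in\AutH(X)$ and $\varphi\in G_\pi\setminus A$, then $\pi$ is slow for $\varphi\circ F$.
\end{lemma}

\begin{proof}
There is an $f\in\CC[X]$ such that $g:=f\circ\varphi$ is not a rational function. Otherwise all the $x_j\circ\varphi$ would be rational and holomorphic, hence regular by normality. Then $\varphi$ would be a bijective morphism, and it would lie in $A$ by Zariski's main theorem.

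Let $t\in\pi$. We check the hypothesis of Lemma \ref{lem:expansion} for $g$. Choose an irreducible polynomial $P$ with $P(t,t\circ\varphi)=0$, and let $C$ be an irreducible component of a fibre $t^{-1}(\tau)$. Since $P$ is irreducible and $t$ is non-constant, $P(\tau,\cdot)\not\equiv0$. So $t\circ\varphi$ takes finitely many values on $C$ and is therefore constant on $C$. Thus $\varphi(C)$ is an irreducible closed analytic curve in a fibre of $t$. It is then a component of that fibre, and in particular an algebraic curve. On this curve $f$ is constant or takes every value finitely often. As $\varphi$ is injective, the same is true of $g$ on $C$.

Lemma \ref{lem:expansion} gives $\delta g=\sum a_i(t)e_i$ on $t^{-1}(\Delta)$. The function $\delta g$ is not rational, so it is not a linear combination of the $e_i$ over $\CC(t)$. Both facts persist when all functions on $X$ are composed with $F$. Hence Theorem \ref{MainEstimate} yields
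\[
m(t\circ F)=o\Big(m\big((\delta g)\circ F\big)+\sum_i m(e_i\circ F)\Big)=o\big(H(\varphi\circ F)+H(F)\big).
\]
Since $\pi$ is fast for $F$, we get $H(F)=o(H(\varphi\circ F)+H(F))$, that is, $H(F)=o(H(\varphi\circ F))$. Finally $t\circ\varphi\circ F\sim t\circ F$, so Lemma \ref{lem:properties}(\ref{P3}) gives
\[
m(t\circ\varphi\circ F)=O(m(t\circ F))=O(H(F))=o(H(\varphi\circ F)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:words}
Let $k\geq1$ and
\begin{equation}\label{eq:word}
F=\alpha_k\circ\varphi_k\circ\alpha_{k-1}\circ\dots\circ\alpha_1\circ\varphi_1\circ\alpha_0,
\end{equation}
where $\alpha_i\in A$, $\varphi_i\in G_{\pi_i}\setminus A$, and $\alpha_i^*\pi_{i+1}\neq\pi_i$ for $1\leq i<k$. Then some fibration is slow for $F$. In particular, $F$ is not algebraic.
\end{proposition}

\begin{proof}
Put $F_1=\varphi_1\circ\alpha_0$ and $F_{i+1}=\varphi_{i+1}\circ\alpha_i\circ F_i$. We show by induction that $\pi_i$ is slow for $F_i$. For $i=1$ this follows from Lemma \ref{lem:fastslow}(\ref{F2}) and Lemma \ref{lem:step}.

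If $\pi_i$ is slow for $F_i$, then $\alpha_i^*\pi_{i+1}$ is fast for $F_i$ by Lemma \ref{lem:fastslow}(\ref{F3}). So $\pi_{i+1}$ is fast for $\alpha_i\circ F_i$, and by Lemma \ref{lem:step} it is slow for $F_{i+1}$.

It follows that $(\alpha_k^{-1})^*\pi_k$ is slow for $F=\alpha_k\circ F_k$. By Lemma \ref{lem:fastslow}(\ref{F2}), $F\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StructureTheorem}]
Since $G_{\alpha^*\pi}=\alpha^{-1}G_\pi\alpha$, the group $\Fib(X)$ is generated by $A$ and the $G_\pi$ with $\pi\in\mathcal R$. It is therefore enough to show that the natural homomorphism from the amalgamated product of $A$ and the $G'_\pi$ to $\AutH(X)$ is injective.

Write an element of the kernel as $\alpha_k\varphi_k\cdots\alpha_1\varphi_1\alpha_0$ with $\alpha_i\in A$, $\varphi_i\in G'_{\pi_i}$, $\pi_i\in\mathcal R$, and $k$ minimal. By minimality no $\varphi_i$ lies in $A_{\pi_i}$, so no $\varphi_i$ is algebraic. Suppose that $\alpha_i^*\pi_{i+1}=\pi_i$ for some $1\leq i<k$. Then $\pi_{i+1}=\pi_i$ by the choice of $\mathcal R$, and $\alpha_i\in A_{\pi_i}$. So $\varphi_{i+1}\alpha_i\varphi_i$ is a single element of $G'_{\pi_i}$, contrary to minimality.

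Proposition \ref{prop:words} now forces $k=0$. The element is then $\alpha_0\in A$, and since it lies in the kernel, it is trivial.
\end{proof}

Kaliman, Kutzschebauch and Leuenberger proved the following in \cite{KKL} (it is the second theorem of their introduction). Suppose that the complete algebraic vector fields on $X$ do not all share a rational first integral. Then for each such field there is a non-constant regular function $t:X\to\CC$ which is equivariant with respect to its flow and the flow of a complete vector field on $\CC$.

\begin{corollary}\label{cor:flows}
Suppose that the complete algebraic vector fields on $X$ do not all share a rational first integral. Let $G'_\pi$ be generated by $A_\pi$ and by those flow maps of such fields which lie in $G_\pi$. Then the group generated by $A$ and all flow maps of complete algebraic vector fields is the free product of $A$ and the $G'_\pi$, $\pi\in\mathcal R$, amalgamated along the $A_\pi$.
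\end{corollary}

\begin{proof}
For a flow map $\varphi$ and $t$ as above, $t\circ\varphi$ is an affine function of $t$. So $\varphi$ lies in some $G_\pi$. Conjugates of flow maps by elements of $A$ are again flow maps, so the group in question is generated by $A$ and the $G'_\pi$ with $\pi\in\mathcal R$. Now apply Theorem \ref{StructureTheorem}.
\end{proof}

Anders\'en and Lempert \cite{AndersenLempert} used Baire's theorem to show that overshears do not generate $\AutH(\CC^n)$. Slow fibrations allow a short argument of this kind for $\Fib(X)$. We give $\AutH(X)$ the topology of locally uniform convergence of maps and their inverses, which makes it a completely metrizable topological group.

\begin{corollary}\label{cor:meagre}
Let $\Gamma\subset\Fib(X)$ be a subgroup and let $\pi_1\neq\pi_2$ be fibrations. Suppose that, for $i=1,2$, the identity is a limit of non-algebraic elements of $\Gamma\cap G_{\pi_i}$. Then $\Fib(X)\cap\overline\Gamma$ is meagre in the closure $\overline\Gamma\subset\AutH(X)$. In particular, $\overline\Gamma\not\subset\Fib(X)$.
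\end{corollary}

\begin{proof}
Taking a shortest expression as in the proof of Theorem \ref{StructureTheorem}, we see that each $F\in\Fib(X)$ is algebraic or is as in Proposition \ref{prop:words}. By Lemma \ref{lem:fastslow}, every fibration is then fast or slow for $F$, and at most one is slow.

Choose $t_i\in\pi_i$. For $i=1,2$ and $k\geq1$ put
\[
W_{i,k}=\{F\in\overline\Gamma: k\,m(t_i\circ F,r)<H(F,r)\text{ for some }r\geq k\}.
\]
These sets are open in $\overline\Gamma$ because each $\mu_r$ has compact support. To see that they are dense, let $F\in\Gamma$. If $\pi_i$ is slow for $F$, then $F\in W_{i,k}$. If $\pi_i$ is fast for $F$, then Lemma \ref{lem:step} shows that $\varphi\circ F\in W_{i,k}$ for every non-algebraic $\varphi\in\Gamma\cap G_{\pi_i}$, and we let $\varphi$ tend to $\id$.

For $F\in\Fib(X)$, some $\pi_i$ is fast, and then $F\notin W_{i,k}$ for large $k$. So the intersection of all the $W_{i,k}$ does not meet $\Fib(X)$.
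\end{proof}

\section{Application to the Overshear Group}\label{sec:overshear}

The polynomial shears of $D_p$ are well understood. For $\deg p\geq3$ they generate a free product, see \cite{MakarLimanov,KutzschebauchLeuenberger}, and for the amalgamated structure of the algebraic automorphism group of the quadric see \cite{Lamy}. We combine the usual degree count for such maps (Lemma \ref{lem:degree}) with Proposition \ref{prop:words}.

\begin{theorem}\label{OvershearTheorem}
Let $p$ be a non-constant entire function.
\begin{enumerate}
\item\label{T1} If $p$ is a polynomial of degree at least $3$, then $O_1$, $O_2$ and $T$ generate their free product $O_1*O_2*T$.
\item\label{T2} If $p$ is transcendental, then $\OS(D_p)=O_1*O_2$.
\item\label{T3} If $p$ is a polynomial of degree $2$, then $\OS(D_p)=\SO_3(\CC)*_B(O_1\rtimes\CC^*)$, where $B$ is a Borel subgroup of $\SO_3(\CC)$.
\end{enumerate}
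In particular, $\OS(D_p)$ is the free product of $O_1$ and $O_2$ if and only if $p$ is not a polynomial of degree $1$ or $2$.
\end{theorem}

A \emph{reduced word} is a non-empty composition of non-trivial elements of $O_1$, $O_2$ and $T$, its \emph{letters}, in which neighbouring letters belong to different groups. We call $O_{a,b}$ and $IO_{a,b}I$ \emph{polynomial shears} if $a$ and $b$ are polynomials, which forces $a\equiv1$. They are \emph{linear shears} if moreover $\deg b\leq1$. For polynomial $p$, the chart $(x,z)\in\CC^*\times\CC$ shows that the polynomial shears are the only algebraic letters.

Consider a reduced word $s_l\circ\dots\circ s_1$ whose letters are overshears, and let $a_j,b_j$ be the functions defining $s_j$. Let $u_0\in\{x,y\}$ be the coordinate fixed by $s_1$, put $w_0=z$, and define
\begin{equation}\label{eq:recursion}
w_j=a_j(u_{j-1})\,w_{j-1}+b_j(u_{j-1}),\qquad u_j=\frac{p(w_j)}{u_{j-1}} .
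\end{equation}
By induction, $w_j$ is the third component of $s_j\circ\dots\circ s_1$, and $u_{j-1},u_j$ are its first two components in some order.

\begin{lemma}\label{lem:degree}
Let $p$ be a polynomial of degree $n\geq2$, and let $\alpha=s_l\circ\dots\circ s_1$ be a reduced word of polynomial shears. If $n=2$, assume that no $s_j$ is linear. Let $t\in\{x,y,z\}$ be a coordinate not fixed by $s_1$. Then each of $x\circ\alpha$, $y\circ\alpha$ and $z\circ\alpha$ is algebraically independent of $t$.
\end{lemma}

\begin{proof}
We have $t\neq u_0$. If $t\in\{x,y\}$, then $\CC(D_p)=\CC(t)(z)$, and we let $\deg$ be the degree in $z$, that of the numerator minus that of the denominator. Then $\deg u_0=n$ and $\deg w_0=1$. If $t=z$, then $\CC(D_p)=\CC(t)(u_0)$, and we let $\deg$ be the degree in $u_0$. Then $\deg u_0=1$ and $\deg w_0=0$. In both cases $\deg u_0>\deg w_0\geq0$.

Let $d_j\geq1$ be the degree of the polynomial $b_j$. By assumption $nd_j-1>d_j$. If $\deg u_{j-1}>\deg w_{j-1}\geq0$, then \eqref{eq:recursion} gives
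\[
\deg w_j=d_j\deg u_{j-1}>0,\qquad \deg u_j=(nd_j-1)\deg u_{j-1}>\deg w_j .
\]
So $u_{l-1}$, $u_l$ and $w_l$ have positive degree and are therefore transcendental over $\CC(t)$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $p$ be a polynomial of degree $n\geq2$ and let $F$ be a reduced word. If $n=2$, assume that no letter is a linear shear. Then $F$ is not an algebraic automorphism with $z\circ F=z$.
\end{lemma}

\begin{proof}
If all letters are polynomial shears, apply Lemma \ref{lem:degree} with $t=z$.

Otherwise write $F$ in the form \eqref{eq:word}, where the $\varphi_i$ are the non-algebraic letters and each $\alpha_i$ is a possibly empty block of polynomial shears. Let $t_i$ be $x$, $y$ or $z$ according as $\varphi_i$ lies in $O_1$, $O_2$ or $T$, and let $\pi_i$ be the class of $t_i$. Then $\varphi_i\in G_{\pi_i}\setminus A$.

Let $1\leq i<k$. If the block $\alpha_i$ is empty, then $t_i$ and $t_{i+1}$ are different coordinates and so are algebraically independent. If it is not empty, then the letter of $\alpha_i$ which is applied first does not lie in the same group as $\varphi_i$, so it does not fix $t_i$. By Lemma \ref{lem:degree}, $t_{i+1}\circ\alpha_i$ is algebraically independent of $t_i$. In both cases $\alpha_i^*\pi_{i+1}\neq\pi_i$. By Proposition \ref{prop:words}, $F$ is not algebraic.
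\end{proof}

For transcendental $p$ we use Theorem \ref{MainEstimate} directly, with $\rho=(x+y,z)$ as in Example \ref{ex:rho}. Since $\rho\circ I=\rho$, we have $m(x)=m(y)$.

\begin{lemma}\label{lem:transcendental}
If $p$ is transcendental, then the functions in \eqref{eq:recursion} satisfy $m(u_{j-1})=o(m(u_j))$ for $1\leq j\leq l$.
\end{lemma}

\begin{proof}
We prove this together with $m(w_j)=o(m(u_j))$ for $0\leq j\leq l$. By Corollary \ref{cor:Clunie}, $m(z)=o(m(p(z)))$, and $m(p(z))\leq m(x)+m(y)=2m(u_0)$. So $m(w_0)=o(m(u_0))$.

Assume that $m(w_{j-1})=o(m(u_{j-1}))$. We first show that
\begin{equation}\label{eq:ubound}
m(u_{j-1})=O\big(m(w_j)+m(w_{j-1})\big).
\end{equation}

\emph{Case 1: $s_j$ is a polynomial shear.} Then $b_j(u_{j-1})=w_j-w_{j-1}$ with a non-constant polynomial $b_j$, and \eqref{eq:ubound} follows from Lemma \ref{lem:properties}(\ref{P3}).

\emph{Case 2: $a_j$ or $b_j$ is transcendental.} The map $(u_{j-1},w_{j-1})$ is the composition of an automorphism with $(x,z)$ or $(y,z)$, so it takes every value in $\CC^*\times\CC$. An identity $w_j=R_1(u_{j-1})w_{j-1}+R_2(u_{j-1})$ with rational $R_1,R_2$ would therefore give $a_j=R_1$ and $b_j=R_2$, which is impossible. So Theorem \ref{MainEstimate} applies with $t=u_{j-1}$, $g=w_j$, $e_1=w_{j-1}$ and $e_2=1$, and it gives \eqref{eq:ubound}.

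From \eqref{eq:ubound} and the induction hypothesis we get $m(u_{j-1})=O(m(w_j))$. Corollary \ref{cor:Clunie} and the relation $p(w_j)=u_{j-1}u_j$ give
\[
m(w_j)=o\big(m(u_{j-1})+m(u_j)\big)=o\big(m(w_j)+m(u_j)\big).
\]
Hence $m(w_j)=o(m(u_j))$, and then also $m(u_{j-1})=o(m(u_j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OvershearTheorem}]
(\ref{T1}) By Lemma \ref{lem:reduced}, no reduced word is the identity.

(\ref{T2}) If a reduced word of $l$ overshears were the identity, then $\{u_{l-1},u_l\}=\{x,y\}$. Since $m(x)=m(y)\to\infty$, this contradicts Lemma \ref{lem:transcendental}.

(\ref{T3}) Translating $z$ and rescaling $y$ does not change the groups $O_1$ and $O_2$, so we may assume $p(z)=z^2-c$. The special orthogonal group $L\cong\SO_3(\CC)$ of the form $z^2-xy$ acts faithfully on $D_p$. It contains the maximal torus $\Lambda\cong\CC^*$ of the maps $(\lambda x,\lambda^{-1}y,z)$, and the involution $J(x,y,z)=(y,x,-z)$, which normalizes $\Lambda$. Its two root subgroups are the groups $U_1\subset O_1$ and $U_2\subset O_2$ of linear shears, where $U_1$ consists of the maps
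\[
(x,y,z)\mapsto(x,\ y+2\beta z+\beta^2x,\ z+\beta x),\qquad\beta\in\CC .
\]
They generate $L$, so $L\subset\OS(D_p)$. With the Borel subgroup $B=U_1\Lambda$ we have the Bruhat decomposition $L=B\cup BJB$.

The torus $\Lambda$ normalizes each $O_i$ and each $U_i$, while $JO_1J=O_2$ and $JU_1J=U_2$. Put $E=O_1\Lambda\cong O_1\rtimes\CC^*$. The natural homomorphism $L*_BE\to\OS(D_p)$ is surjective, and it is injective on both factors.

Suppose that its kernel contains a non-trivial element. This element is not conjugate into a factor, so it is conjugate to a cyclically reduced element \cite[I.1.3]{Serre}. Using the Bruhat decomposition and conjugating once more, we find in the kernel an element
\[
Je_k\,Je_{k-1}\cdots Je_1,\qquad k\geq1,\quad e_i\in E\setminus B .
\]
After squaring we may assume that $k$ is even. Then
\[
\id=(Je_kJ)\,e_{k-1}\cdots(Je_2J)\,e_1\quad\text{on }D_p,
\]
and the factors lie alternately in $\Lambda\,(O_2\setminus U_2)$ and $\Lambda\,(O_1\setminus U_1)$. Moving all elements of $\Lambda$ to the left, we obtain a reduced word without linear shears which equals an element of $\Lambda$. This contradicts Lemma \ref{lem:reduced}.

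It remains to see that $\OS(D_p)$ is not the free product in degrees $1$ and $2$, as was observed in \cite{AKL}. The groups $O_i$ are torsion-free, hence so is $O_1*O_2$. But $\OS(D_p)$ contains $\SO_3(\CC)$ in degree $2$. In degree $1$ the shears with $b(x)=\beta x^2$ and their conjugates by $I$ generate $\mathrm{SL}_2(\CC)$, acting on the coordinates $(x,y)$.
\end{proof}

That $(xe^z,ye^{-z},z)\notin\OS(D_p)$ for $\deg p\geq4$ is a result of \cite{AKL}. In the same degrees, it is shown in \cite{KL2} that each non-trivial flow $(xe^{\tau h(z)},ye^{-\tau h(z)},z)$ leaves $\OS(D_p)$ at some time $\tau$, and it is suggested there that a Baire category argument should also show that $\OS(D_p)$ is a proper subgroup. We obtain the following stronger statements.

\begin{corollary}\label{cor:proper}
Let $p$ be a non-constant polynomial.
\begin{enumerate}
\item If $\deg p\geq3$ and $h$ is any entire function, then $(xe^{h(z)},ye^{-h(z)},z)$ lies in $\OS(D_p)$ only if it is the identity.
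\item The elements of $\Fib(D_p)$ in the closure of $\OS(D_p)$ form a meagre subset of that closure.
\end{enumerate}
\end{corollary}

\begin{proof}
Write the map in (1) as $\lambda\circ\psi$, where $\psi\in T$ and $\lambda=(xe^{h(0)},ye^{-h(0)},z)$. If it equals $F\in\OS(D_p)$, then $F\circ\psi^{-1}=\lambda$ is algebraic and fixes $z$. If $F\neq\id$, then $F\circ\psi^{-1}$ is given by a reduced word, contrary to Lemma \ref{lem:reduced}.

For (2), apply Corollary \ref{cor:meagre} to $\Gamma=\OS(D_p)$ and the fibrations given by $x$ and $y$. The overshears with $a\equiv1$ and $b(x)=\varepsilon xe^x$, $\varepsilon\neq0$, and their conjugates by $I$ are non-algebraic and tend to $\id$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}
For $\deg p=1$ we have $D_p\cong\CC^2$, and Theorem \ref{StructureTheorem} contains the theorem of Ahern and Rudin. Let $\pi$ be the class of $x$, and let $E$ be the group of holomorphic automorphisms of the form $(cx+d,\,a(x)y+b(x))$. Then $A_\pi\subset E\subset G_\pi$, so $A$ and $E$ generate $A*_{A_\pi}E$. By \cite{Jung,VanDerKulk}, $A$ is the amalgamated product of the affine group $\mathrm{Aff}$ and $A_\pi$ over their intersection. Therefore $A*_{A_\pi}E=\mathrm{Aff}*_{\mathrm{Aff}\cap E}E$.
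\end{remark}

We end with a surface which has twists but no overshears.

\begin{example}[The torus]\label{ex:torus}
Let $X=(\CC^*)^2$. For a primitive vector $(k,l)\in\ZZ^2$ and $h\in\OO(\CC^*)$, the automorphism
\begin{equation}\label{eq:torus}
(x,y)\mapsto\big(x\,e^{l\,h(x^ky^l)},\ y\,e^{-k\,h(x^ky^l)}\big)
\end{equation}
preserves $x^ky^l$. Let $T_{k,l}$ be the group of these maps with $h(1)=0$. Its non-trivial elements are not algebraic, because a unit of $\CC[X]$ is a constant times a monomial and has a holomorphic logarithm only if it is constant. Non-proportional vectors give different fibrations. By Proposition \ref{prop:words}, the groups $T_{k,l}$, with $(k,l)$ taken up to sign, generate their free product.

Anders\'en \cite{AndersenTorus} records the conjecture that the maps \eqref{eq:torus} and the monomial automorphisms of determinant one generate $\AutH(X)$. All these maps lie in $\Fib(X)$. Corollary \ref{cor:meagre}, applied to the group generated by $T_{1,0}$ and $T_{0,1}$, gives automorphisms outside $\Fib(X)$. Being limits of compositions of maps \eqref{eq:torus}, they preserve $\frac{\d x\wedge\d y}{xy}$. So the conjecture fails even for automorphisms preserving this form, and even if all algebraic automorphisms are added to the generators.
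\end{example}

\end{document}
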